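\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
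\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof for the distribution of Ridgeless interpolators]{A Short Proof for the Distribution of Ridgeless Least Squares Interpolators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lindeberg principle, minimum norm interpolator, ridge regression, rotational invariance, universality}

\begin{abstract}
Han and Xu proved that, in the proportional regime, the Ridge estimator and its Ridgeless limit are distributed approximately like a Ridge estimator in a Gaussian sequence model. Their theorem covers every Lipschitz test function, is uniform along the regularization path, and allows sub-gaussian designs. Its proof rests on the convex Gaussian min-max theorem, on comparison inequalities for min-max problems, and on the anisotropic local law.

We give a short proof that uses none of these. For Gaussian designs, rounding the eigenvalues of the covariance creates enough rotational symmetry that only the mean and variance of each coordinate have to be computed. For general designs, one Lindeberg interpolation suffices. Its test function vanishes on localized vectors, so no delocalization estimate is needed for non-Gaussian designs. The assumptions are unchanged and the error bounds are somewhat sharper.
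\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Suppose that $Y=X\mu_0+\xi$, where $\mu_0\in\R^n$ is unknown, the rows of $X\in\R^{m\times n}$ have covariance $\Sigma$, and $\xi\in\R^m$ is noise. The ratio $\phi\equiv m/n$ is of constant order. The Ridge estimator and its scaled residual are
\begin{align}\label{def:ridge}
\hat\mu_\eta\equiv\frac1nX^\top\Big(\frac1nXX^\top+\eta I\Big)^{-1}Y,\qquad \hat r_\eta\equiv\frac{1}{\sqrt n}(Y-X\hat\mu_\eta).
\end{align}
At $\eta=0$, with a pseudo-inverse if necessary, this formula gives the Ridgeless estimator, that is, the interpolator of minimum $\ell_2$ norm.

The main result of Han and Xu \cite[Theorems 2.2 and 2.3]{HX23} describes the law of the whole vector $\hat\mu_\eta$. There is an explicit Gaussian vector $\mu_{\eta,\ast}$, the Ridge estimator of a sequence model, such that for every $1$-Lipschitz $\sfg:\R^n\to\R$,
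\begin{align}\label{eqn:informal}
\sup_\eta\,\abs{\sfg(\hat\mu_\eta)-\E\sfg(\mu_{\eta,\ast})}\approx0\quad\text{with high probability}.
\end{align}
When $n/m$ stays above $1$ by a fixed margin, the supremum includes $\eta=0$. A companion statement holds for $\hat r_\eta$. These results are the basis for the $\ell_q$ risk formulae and the analysis of cross-validation in \cite{HX23}.

The original proof \cite[Sections 6--9]{HX23} studies $\hat\mu_\eta$ through the value of a min-max problem. For Gaussian designs it applies the convex Gaussian min-max theorem (CGMT), brackets the auxiliary problem between strongly convex surrogates, and solves a random version of the fixed point equation. For other designs it uses two comparison inequalities from \cite{HS23}, together with a delocalization estimate derived from the local law of \cite{KY17}. The residual is treated by a further argument in each case.

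The goal of this paper is a short proof of both theorems in full, working directly with the linear system behind (\ref{def:ridge}).

\subsection{Distribution of Ridge(less) estimators: a direct approach}

The proof has two ingredients. Each treats $\hat\mu_\eta$ and $\hat r_\eta$ together.

The first is symmetry. Let the design be Gaussian, and round the eigenvalues of $\Sigma$ to $k$ levels. This moves the estimator by $\bigo(1/k)$ and makes its law invariant under all rotations of the $k$ eigenspaces that fix the signal. The law is then determined by $\bigo(k)$ scalars, each of which fluctuates on the scale $n^{-1/2}$. Their locations can be read off from the means and variances of single coordinates. The total error is $1/k+\sqrt{k/n}$, which is of order $n^{-1/3}$ for the best $k$.

The second is a choice of test function. To show that the conclusion holds with high probability for a general design, we may show the stronger statement that it holds \emph{and} the estimator has small $\ell_4$ norm. We therefore compare the two designs on a smoothed indicator of this smaller event. All derivatives of the indicator vanish unless the estimator is delocalized, and delocalization is all that the Lindeberg method needs here.

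The argument uses the closed form (\ref{def:ridge}). Unlike the CGMT, it does not apply as it stands to other convex penalties.

\subsection{Further literature}

\subsubsection{Relation to mean-field asymptotics}
The CGMT analysis in \cite{HX23} follows \cite{TAH18,MM21,CMW23}. Several later works take other routes to related statements. Bao, Han and Xu \cite{BHX23} use a leave-one-out analysis of message passing to treat coordinate averages of the Ridge estimator for Gaussian designs with a variance profile. Han \cite{Han24} proves entrywise universality for first order methods. Louart \cite{Lou26} proves a central limit theorem for linear functionals of uniformly convex M-estimators. Bosch \cite{Bos26} replaces the CGMT by a Gaussian interpolation for row-separable problems. To our knowledge, none of these yields (\ref{eqn:informal}) in the generality of \cite{HX23}, and the proof in \cite{HX23} has so far been the only one.

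\subsubsection{Origin of the tools}
The closest precedent for our Gaussian argument is the work of El Karoui, Bean, Bickel, Lim and Yu \cite{EBBLY13}; see also \cite{EK13,ZSC22}. It combines rotational invariance with a leave-one-predictor-out calculation, in settings where $\Sigma$ can be removed by a change of variables. The trace computation in Lemma \ref{lem:moments} is that of \cite{SB95}. The debiased vector in (\ref{def:x}) is a form of the one in \cite{JM14,BZ23,HX23}.

The comparison step is a version of Lindeberg's method \cite{Cha06}. Linearization and interpolation by mixtures of entry laws are taken from Knowles and Yin \cite{KY17}. Smooth cutoffs inside a test function are used by Tao and Vu \cite{TV11}. Hilbert--Schmidt bounds for derivatives of Gaussian convolutions are standard in multivariate normal approximation \cite{Mec09}. What we add is the rounding argument and the $\ell_4$ test function, which make these tools sufficient for (\ref{eqn:informal}).

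\subsection{Organization}
Section \ref{sec:main} states the theorems. Section \ref{sec:outline} lists the external results we use and outlines the proofs. Sections \ref{sec:prelim} and \ref{sec:fpe} contain short preliminaries. The Gaussian case is proved in Section \ref{sec:gaussian} and the general case in Section \ref{sec:universality}.

\subsection{Notation}
We write $N\equiv m+n$. The $\ell_p$ norm is $\norm{\cdot}_p$, with $\norm{\cdot}\equiv\norm{\cdot}_2$, and $B_n(1)$ is the Euclidean unit ball of $\R^n$. The operator norm is $\norm{\cdot}_\op$, and $\norm{\cdot}_F$ is the Frobenius norm of a matrix or tensor. The tensor of $k$-th derivatives of $f$ is $D^kf$. For a random scalar or vector $U$, let $\norm{U}_{L^p}\equiv(\E\norm{U}^p)^{1/p}$. The symbols $\Prob^\xi,\E^\xi$ mean that $\xi$ is held fixed.

Constants $C$, and those implicit in $\lesssim$, $\gtrsim$ and $\bigo(\cdot)$, depend only on the parameter $K$ below. In Theorem \ref{thm:universality} and its proof they may also depend on $\vartheta$ and $C_0$. In the proofs we assume that $n$ is large, since for bounded $n$ the theorems hold by enlarging $C$.

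\section{Distribution of Ridge(less) estimators}\label{sec:main}

\subsection{Some definitions}
For $K>1$, let $\Xi_K\equiv[0,K]$ if $\phi^{-1}\ge1+1/K$, and $\Xi_K\equiv[1/K,K]$ otherwise. Put
\begin{align*}
\mathcal H_\Sigma\equiv n^{-1}\tr(\Sigma^{-1}),\qquad \Delta_\xi\equiv\big|\norm{\xi}^2/m-\sigma_\xi^2\big|.
\end{align*}
Let $g\sim\mathcal N(0,I_n)$ and $h\sim\mathcal N(0,I_m)$ be independent of each other and of the data. The Ridge estimator in the sequence model with noise level $\gamma$ and regularization $\tau$ is
\begin{align*}
\hat\mu^{\seq}(\gamma;\tau)\equiv(\Sigma+\tau I)^{-1}\Sigma^{1/2}\big(\Sigma^{1/2}\mu_0+\gamma g/\sqrt n\big).
\end{align*}

\subsection{Working assumptions}
The setting is that of \cite{HX23}. Sub-gaussian norms are bounded by a universal constant.

\begin{assumption}\label{assump:design}
$X=Z\Sigma^{1/2}$, where $\Sigma$ is positive definite with eigenvalues $\lambda_1,\dots,\lambda_n$, and the entries of $Z\in\R^{m\times n}$ are independent and sub-gaussian with mean $0$ and variance $1$.
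\end{assumption}

\begin{assumption}\label{assump:noise}
$\xi$ is independent of $Z$, and the entries of $\xi/\sigma_\xi$ are i.i.d.\ and sub-gaussian with mean $0$ and variance $1$.
\end{assumption}

We write $Z=G$ when the entries are standard normal. Throughout, for some $K>1$,
\begin{align}\label{eqn:standing}
1/K\le\phi^{-1}\le K,\qquad 1/K\le\sigma_\xi^2\le K,\qquad \norm{\Sigma}_\op\le K,\qquad\mathcal H_\Sigma\le K.
\end{align}

\subsection{The fixed point equation}
The effective noise and regularization solve
\begin{align}\label{eqn:fpe}
\begin{cases}
\phi\gamma^2=\sigma_\xi^2+\E\norm{\Sigma^{1/2}(\hat\mu^{\seq}(\gamma;\tau)-\mu_0)}^2,\\
\phi-\eta/\tau=n^{-1}\tr\big((\Sigma+\tau I)^{-1}\Sigma\big).
\end{cases}
\end{align}

\begin{proposition}\label{prop:fpe}
Suppose (\ref{eqn:standing}) holds and $\mu_0\in B_n(1)$. For each $\eta\in\Xi_K$, the system (\ref{eqn:fpe}) has a unique solution $(\gamma_{\eta,\ast},\tau_{\eta,\ast})\in(0,\infty)^2$. As functions of $\eta\in\Xi_K$, the quantities $\gamma_{\eta,\ast}$, $\tau_{\eta,\ast}$ and
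\begin{align*}
\beta_{\eta,\ast}\equiv(\phi\gamma_{\eta,\ast}^2-\sigma_\xi^2)^{1/2}/(\phi\tau_{\eta,\ast})
\end{align*}
take values in $[1/C,C]$ and are $C$-Lipschitz.
\end{proposition}

These facts are also in \cite{HX23}; we prove them in Section \ref{sec:fpe}. The approximations to $\hat\mu_\eta$ and $\hat r_\eta$ are
\begin{align*}
\mu_{\eta,\ast}\equiv\hat\mu^{\seq}(\gamma_{\eta,\ast};\tau_{\eta,\ast}),\qquad r_{\eta,\ast}\equiv\frac{\eta}{\sqrt n}\Big(\frac{\xi}{\phi\tau_{\eta,\ast}}-\beta_{\eta,\ast}h\Big).
\end{align*}

\subsection{Distribution of Ridge(less) estimators}

We begin with the Gaussian design.

\begin{theorem}\label{thm:gaussian}
Suppose Assumptions \ref{assump:design}--\ref{assump:noise} and (\ref{eqn:standing}) hold, with $Z=G$. There is $C=C(K)$ such that the following hold for all $\mu_0\in B_n(1)$ and $\epsilon\in(0,1/2]$.
\begin{enumerate}
\item For every $1$-Lipschitz $\sfg:\R^n\to\R$,
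\begin{align*}
\Prob\Big(\sup_{\eta\in\Xi_K}\abs{\sfg(\hat\mu_\eta)-\E\sfg(\mu_{\eta,\ast})}\ge\epsilon\Big)\le Ce^{-n\epsilon^3/C}.
\end{align*}
\item For every $\xi\in\R^m$ with $\Delta_\xi\le\epsilon/C$ and every $1$-Lipschitz $\sff:\R^n\times\R^m\to\R$, possibly depending on $\xi$,
\begin{align*}
\Prob^\xi\Big(\sup_{\eta\in\Xi_K}\abs{\sff(\hat\mu_\eta,\hat r_\eta)-\E^\xi\sff(\mu_{\eta,\ast},r_{\eta,\ast})}\ge\epsilon\Big)\le Ce^{-n\epsilon^3/C}.
\end{align*}
\end{enumerate}
\end{theorem}

For general designs we use the sets of signals and noise vectors from \cite[Proposition 9.3]{HX23}. Given $\vartheta,C_0>0$, they are
\begin{align*}
\mathcal U_\vartheta&\equiv\Big\{\mu_0\in B_n(1):\sup_{\eta\in\Xi_K}\norm{\Sigma^{1/2}(\E\mu_{\eta,\ast}-\mu_0)}_\infty\le C_0n^{-1/2+\vartheta}\Big\},\\
\mathcal E_\vartheta&\equiv\big\{\xi\in\R^m:\norm{\xi}_\infty\le C_0n^\vartheta,\ \Delta_\xi\le C_0n^{-1/2+\vartheta}\big\}.
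\end{align*}

\begin{theorem}\label{thm:universality}
Suppose Assumptions \ref{assump:design}--\ref{assump:noise} and (\ref{eqn:standing}) hold, and $\norm{\Sigma^{-1}}_\op\le K$. Fix $\vartheta\in(0,1/8)$ and $C_0>0$. There is $C=C(K,\vartheta,C_0)$ such that
\begin{align}\label{eqn:volume}
\min\big\{\mathrm{vol}(\mathcal U_\vartheta)/\mathrm{vol}(B_n(1)),\ \Prob(\xi\in\mathcal E_\vartheta)\big\}\ge1-Ce^{-n^{2\vartheta}/C},
\end{align}
and the following hold for all $\mu_0\in\mathcal U_\vartheta$ and $\epsilon\in(0,1/2]$.
\begin{enumerate}
\item For every $1$-Lipschitz $\sfg:\R^n\to\R$,
\begin{align*}
\Prob\Big(\sup_{\eta\in\Xi_K}\abs{\sfg(\hat\mu_\eta)-\E\sfg(\mu_{\eta,\ast})}\ge\epsilon\Big)\le C\epsilon^{-5}n^{-1/4+2\vartheta}.
\end{align*}
\item For every $\xi\in\mathcal E_\vartheta$ and every $1$-Lipschitz $\sff:\R^n\times\R^m\to\R$, possibly depending on $\xi$,
\begin{align*}
\Prob^\xi\Big(\sup_{\eta\in\Xi_K}\abs{\sff(\hat\mu_\eta,\hat r_\eta)-\E^\xi\sff(\mu_{\eta,\ast},r_{\eta,\ast})}\ge\epsilon\Big)\le C\epsilon^{-5}n^{-1/4+2\vartheta}.
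\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.2 and 2.3]{HX23}. There, part (2) concerns functions of the residual alone and $\eta\in[1/K,K]\subset\Xi_K$. The Gaussian bound there is $Cne^{-n\epsilon^4/C}$, with $\Delta_\xi\le\epsilon^2/C$ in part (2). The general bounds there are $C\epsilon^{-13}n^{-1/6+3\vartheta}$ in part (1) and $C\epsilon^{-7}n^{-1/6+3\vartheta}$ in part (2), for $\vartheta<1/18$. We do not claim that our exponents are optimal.
\end{remark}

\section{Proof outlines}\label{sec:outline}

\subsection{Technical tools}
Besides Bernstein's inequality and sub-gaussian tail bounds, we use the following facts.

\begin{itemize}
\item[(T1)] Let $F$ be an integrable, locally Lipschitz function of a standard Gaussian vector. Then $\norm{F-\E F}_{L^4}\le C\norm{\nabla F}_{L^4}$ with $C$ universal. If $F$ is $1$-Lipschitz, then $\Prob(\abs{F-\E F}\ge t)\le2e^{-t^2/2}$. See \cite[Chapter 2]{Pis86} and \cite[Theorem 5.6]{BLM13}.

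\item[(T2)] Let $M\in\R^{m\times n'}$ have entries as in Assumption \ref{assump:design}. Then $\norm{M}_\op\le C(\sqrt m+\sqrt{n'}+t)$ with probability at least $1-2e^{-t^2}$ \cite[Theorem 4.4.5]{Ver18}. If $n'\ge(1+\delta)m$ with $\delta>0$, then $MM^\top\succeq(m/C_\delta)I$ with probability at least $1-C_\delta e^{-m/C_\delta}$. See \cite[Theorem 1.2]{LR12} or \cite[Theorem 2]{DF24}.

\item[(T3)] If $U$ is uniform on $B_n(1)$ and $\norm{a}\le1$, then $\Prob(\abs{\iprod aU}\ge t)\le2e^{-nt^2/C}$ \cite[Section 3.4]{Ver18}.
\end{itemize}

\subsection{Reparametrization and further notation}
We usually omit the subscripts of $\gamma_{\eta,\ast},\tau_{\eta,\ast},\beta_{\eta,\ast}$. Set
\begin{align*}
&A\equiv Z/\sqrt n,\qquad\theta\equiv\Sigma^{1/2}\mu_0,\qquad b\equiv\xi/\sqrt n,\qquad Q\equiv(A\Sigma A^\top+\eta I)^{-1},\\
&v\equiv Q(A\theta+b),\qquad u\equiv A^\top v,\qquad w\equiv\Sigma u-\theta.
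\end{align*}
Then $\hat\mu_\eta=\Sigma^{1/2}u$, $w=\Sigma^{1/2}(\hat\mu_\eta-\mu_0)$, and
\begin{align}\label{eqn:kkt}
\hat r_\eta=\eta v=b-Aw.
\end{align}
We shall compare the two vectors
\begin{align*}
z\equiv(\hat\mu_\eta-\mu_0,\ v),\qquad z_\ast\equiv\Big(\mu_{\eta,\ast}-\mu_0,\ \frac{b}{\phi\tau}-\frac{\beta h}{\sqrt n}\Big)
\end{align*}
in $\R^N$. The $K$-Lipschitz map $(z_1,z_2)\mapsto(\mu_0+z_1,\eta z_2)$ sends $z$ to $(\hat\mu_\eta,\hat r_\eta)$ and $z_\ast$ to $(\mu_{\eta,\ast},r_{\eta,\ast})$.

With $B\equiv A\Sigma^{1/2}$, the vector $z$ solves $Hz=(-\mu_0,b)$, where
\begin{align*}
H\equiv\begin{pmatrix}I&-B^\top\\B&\eta I\end{pmatrix},\qquad H^{-1}=\begin{pmatrix}I-B^\top QB&B^\top Q\\-QB&Q\end{pmatrix}.
\end{align*}
Since $0\preceq B^\top QB\preceq I$ and $QBB^\top Q\preceq Q$, we have
\begin{align}\label{eqn:H_bound}
\norm{H^{-1}}_\op\le2(1+\norm{Q}_\op).
\end{align}
If $H',z'$ correspond to another value of $(Z,\eta)$, then
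\begin{align}\label{eqn:resolvent}
z-z'=H^{-1}(H'-H)z'.
\end{align}

\subsection{Proof outline for Theorem \ref{thm:gaussian}}
By Lemma \ref{lem:net}, it is enough to treat one $\eta\ge1/n$ at a time. Consider the debiased vector
\begin{align}\label{def:x}
x\equiv w+\tau u=(\Sigma+\tau I)u-\theta.
\end{align}
Since $\hat\mu_\eta=\Sigma^{1/2}(\Sigma+\tau I)^{-1}(\theta+x)$, the claim for $\hat\mu_\eta$ is that $x$ is close in law to $\gamma g/\sqrt n$.

\smallskip\noindent(\emph{\textbf{Step 1}: Moments}). Removing one column of $A$ identifies the first two moments of each $x_j$ (Lemma \ref{lem:moments}).

\smallskip\noindent(\emph{\textbf{Step 2}: Symmetry}). Rounding $\Sigma$ turns these moments into a bound on $\E\sff(z)-\E\sff(z_\ast)$ for all Lipschitz $\sff$ (Proposition \ref{prop:mean}). Gaussian concentration then gives the tail bound (Proposition \ref{prop:tail}).

\subsection{Proof outline for Theorem \ref{thm:universality}}
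Here we work with $y\equiv(w,v)$.

\smallskip\noindent(\emph{\textbf{Step 1}: Comparison}). Let $f$ be smooth and supported on an $\ell_4$ ball of radius about $n^{-1/4}$. We compare $\E f(y)$ under $Z$ and under $G$ (Proposition \ref{prop:comparison}). A term-by-term bound on the $mn$ third order terms would only give $\bigo(1)$. We sum them by Cauchy--Schwarz against the Frobenius norms of the derivatives of $f$, and this gains a power of $n$.

\smallskip\noindent(\emph{\textbf{Step 2}: The test function}). We construct such an $f$ below the indicator of the desired event (Lemma \ref{lem:test}). The Gaussian case shows that $f(y)=1$ with high probability when $Z=G$. Step 1 transfers this to $Z$.

\section{Proof preliminaries}\label{sec:prelim}

\subsection{A high probability event}

\begin{lemma}\label{lem:event}
Under the assumptions of either theorem, there is $C_1=C_1(K)$ such that
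\begin{align*}
\Omega\equiv\Big\{Z:\sup_{\eta\in\Xi_K}\norm{Q}_\op\le C_1\Big\}
\end{align*}
has probability at least $1-Ce^{-n/C}$. If $\Sigma$ is diagonal, this remains true when one column of $Z$ is replaced by zero.
\end{lemma}

\begin{proof}
If $\phi^{-1}<1+1/K$, then $\norm{Q}_\op\le1/\eta\le K$. So let $n\ge(1+1/K)m$. If $\Sigma\succeq I/K$, then $A\Sigma A^\top\succeq AA^\top/K$, and (T2) applies.

If $Z=G$, we may take $\Sigma$ diagonal by rotational invariance. For diagonal $\Sigma$, the bound $\mathcal H_\Sigma\le K$ shows that at most $n/(2K^2)\le m/(2K)$ of the $\lambda_j$ are below $1/(2K^3)$. Discard the corresponding columns of $A$, and the zero column if there is one. The remaining matrix $A'$ has at least $(1+1/(3K))m$ columns, and $A\Sigma A^\top\succeq A'A'^\top/(2K^3)$. Apply (T2) again.
\end{proof}

If $\mu_0\in B_n(1)$ and $\Delta_\xi\le1$, then (\ref{eqn:H_bound}) gives
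\begin{align}\label{eqn:on_Omega}
\norm{H^{-1}}_\op+\norm{z}\lesssim1\quad\text{on $\Omega$, for all }\eta\in\Xi_K.
\end{align}

\subsection{Reduction to a fixed positive $\eta$}

\begin{lemma}\label{lem:net}
Under the assumptions of either theorem, let $\mu_0\in B_n(1)$ and $\Delta_\xi\le1$. For a $1$-Lipschitz $\sff$, put $\mathsf d(\eta)\equiv\abs{\sff(\hat\mu_\eta,\hat r_\eta)-\E^\xi\sff(\mu_{\eta,\ast},r_{\eta,\ast})}$. Then for $\epsilon\in[n^{-1/2},1]$,
\begin{align*}
\Prob^\xi\Big(\sup_{\eta\in\Xi_K}\mathsf d(\eta)\ge\epsilon\Big)\le\frac C\epsilon\sup_{\eta\in\Xi_K,\,\eta\ge1/n}\Prob^\xi\big(\mathsf d(\eta)\ge\epsilon/2\big)+Ce^{-n/C}.
\end{align*}
\end{lemma}

\begin{proof}
On $\Omega$, the map $\eta\mapsto(\hat\mu_\eta,\hat r_\eta)$ is $C$-Lipschitz on $\Xi_K$, by (\ref{eqn:resolvent}) and (\ref{eqn:on_Omega}). The map $\eta\mapsto(\mu_{\eta,\ast},r_{\eta,\ast})$ is $C$-Lipschitz into $L^2$, by Proposition \ref{prop:fpe}. Hence $\mathsf d$ is $C$-Lipschitz on $\Omega$. Take a union bound over an $\epsilon/(2C)$-net of $\Xi_K$ whose points are at least $1/n$.
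\end{proof}

\section{Properties of the fixed point equation}\label{sec:fpe}

\begin{proof}[Proof of Proposition \ref{prop:fpe}]
The second equation in (\ref{eqn:fpe}) is $\Psi_\eta(1/\tau)=\phi$, where
\begin{align*}
\Psi_\eta(t)\equiv\eta t+\frac1n\sum_{j=1}^n\frac{\lambda_jt}{1+\lambda_jt},\qquad t\ge0.
\end{align*}
As $n^{-1}\sum_j\lambda_j\ge1/\mathcal H_\Sigma\ge1/K$,
\begin{align}\label{eqn:Psi_prime}
\frac{1}{K(1+Kt)^2}\le\Psi_\eta'(t)=\eta+\frac1n\sum_{j=1}^n\frac{\lambda_j}{(1+\lambda_jt)^2}\le2K.
\end{align}
If $\eta\ge1/K$, then $\Psi_\eta(t)\ge t/K$. Otherwise $\phi\le K/(K+1)$, and we use $\Psi_\eta(t)\ge1-K/t$. In both cases $\Psi_\eta(t)=\phi$ has a unique root $t_\eta$, which lies in $[1/(2K^2),K(K+1)]$. It is $C$-Lipschitz in $\eta$, by (\ref{eqn:Psi_prime}) and the identity $\Psi_\eta(t_{\eta'})-\Psi_\eta(t_\eta)=(\eta-\eta')t_{\eta'}$. This proves the claims for $\tau=1/t_\eta$.

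Next, $\Sigma^{1/2}(\hat\mu^\seq(\gamma;\tau)-\mu_0)=(\Sigma+\tau I)^{-1}(-\tau\theta+\gamma\Sigma g/\sqrt n)$. So the first equation in (\ref{eqn:fpe}) reads
\begin{align}\label{eqn:fpe_first}
\phi\gamma^2-\sigma_\xi^2=\tau^2\norm{(\Sigma+\tau I)^{-1}\theta}^2+\frac{\gamma^2}{n}\sum_{j=1}^n\frac{\lambda_j^2}{(\lambda_j+\tau)^2}.
\end{align}
By the second equation, $\phi-n^{-1}\sum_j\lambda_j^2/(\lambda_j+\tau)^2=\Psi_\eta'(1/\tau)/\tau$. Thus (\ref{eqn:fpe_first}) is equivalent to
\begin{align}\label{eqn:gamma}
\gamma^2\,\Psi_\eta'(1/\tau)=\tau\sigma_\xi^2+\tau^3\norm{(\Sigma+\tau I)^{-1}\theta}^2.
\end{align}
The right side and $\Psi_\eta'(1/\tau)$ both lie in $[1/C,C]$ and are $C$-Lipschitz in $\eta$. This proves the claims for $\gamma$. Finally, (\ref{eqn:fpe_first}) and $n^{-1}\sum_j\lambda_j^2\ge K^{-2}$ give $\phi\gamma^2-\sigma_\xi^2\gtrsim1$, and the claims for $\beta$ follow.
\end{proof}

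\section{Gaussian designs: Proof of Theorem \ref{thm:gaussian}}\label{sec:gaussian}

In this section $Z=G$. Fix $\mu_0\in B_n(1)$, a vector $\xi$ with $\Delta_\xi\le1$, and $\eta\in\Xi_K$ with $\eta\ge1/n$. Until Section \ref{subsec:gaussian_end}, all probabilities are conditional on $\xi$. An orthogonal change of coordinates in $\R^n$ preserves the law of $G$ and the class of Lipschitz functions, so we may assume $\Sigma=\diag(\lambda_1,\dots,\lambda_n)$.

\subsection{Moments of the debiased vector}
Let $a_1,\dots,a_n$ be the columns of $A$. Let $Q_j$ and $v^{(j)}$ be the values of $Q$ and $v$ when $a_j$ is replaced by zero; they are independent of $a_j$. Put
\begin{align*}
q_j\equiv a_j^\top Q_ja_j,\qquad\Lambda\equiv1+\norm{A}_\op+\max_j\norm{Q_j}_\op.
\end{align*}
We have $Q\preceq Q_j\preceq nI$. By Lemma \ref{lem:event} and (T2), every fixed moment of $\Lambda$ is $\bigo(1)$.

Since $\mathrm dQ=-Q\,\mathrm d(A\Sigma A^\top)\,Q$, and likewise for $Q_j$, the maps $A\mapsto q_j,x,v,z$ have differentials of operator norm $\bigo(\Lambda^C)$. The entries of $A$ have variance $1/n$. So (T1) gives
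\begin{align}\label{eqn:poincare}
\norm{F-\E F}_{L^4}\lesssim n^{-1/2}
\end{align}
whenever $F=q_j$, or $F$ is a $1$-Lipschitz function of $(x,v,z)$.

\begin{lemma}\label{lem:moments}
Suppose $\Delta_\xi=0$. Then $\E v$ is a multiple of $b$, and each of the following is $\bigo(n^{-1/2})$:
\begin{align*}
\norm{\E x},\qquad\Big(\sum_{j=1}^n\Big(\norm{x_j}_{L^2}-\frac{\gamma}{\sqrt n}\Big)^2\Big)^{1/2},\qquad\Big\|\E v-\frac{b}{\phi\tau}\Big\|,\qquad\big|\norm{v-\E v}_{L^2}-\sqrt\phi\,\beta\big|.
\end{align*}
\end{lemma}

\begin{proof}
(\textbf{Step 1}). We identify $t\equiv n^{-1}\E\tr Q$, which is $\bigo(1)$. The matrix $Q_j-Q$ has rank at most one and lies between $0$ and $Q_j$. Hence $\E q_j=n^{-1}\E\tr Q_j=t+\bigo(1/n)$, and $\norm{q_j-t}_{L^4}\lesssim n^{-1/2}$ by (\ref{eqn:poincare}). The Sherman--Morrison formula gives
\begin{align*}
\phi=\frac1n\tr\big(Q(A\Sigma A^\top+\eta I)\big)=\frac\eta n\tr Q+\frac1n\sum_{j=1}^n\frac{\lambda_jq_j}{1+\lambda_jq_j}.
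\end{align*}
Taking expectations, $\Psi_\eta(t)=\phi+\bigo(n^{-1/2})$. By (\ref{eqn:Psi_prime}),
\begin{align}\label{eqn:q}
t=1/\tau+\bigo(n^{-1/2}),\qquad\norm{1-\tau q_j}_{L^4}\lesssim n^{-1/2}.
\end{align}
The law of $A$ is invariant under $A\mapsto OA$ for orthogonal $O$, including $O=-I$. So $\E QA=0$ and $\E Q=(t/\phi)I$. Therefore $\E v=(t/\phi)b$, which proves the two claims on $\E v$.

\smallskip\noindent(\textbf{Step 2}). We compute the moments of $x_j$ in terms of $s\equiv\tau\norm{v}_{L^2}$, which is $\bigo(1)$. Separating the $j$-th column in $(A\Sigma A^\top+\eta I)v=A\theta+b$ gives
\begin{align}\label{eqn:loo}
v=v^{(j)}-w_jQ_ja_j.
\end{align}
Let $\zeta_j\equiv\iprod{a_j}{v^{(j)}}$. Conditionally on the other columns, $\zeta_j\sim\mathcal N(0,\norm{v^{(j)}}^2/n)$. The inner product of (\ref{eqn:loo}) with $a_j$ is $u_j=\zeta_j-q_jw_j$. Since $w_j=\lambda_ju_j-\theta_j$ and $x_j=w_j+\tau u_j$,
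\begin{align*}
w_j=\frac{\lambda_j\zeta_j-\theta_j}{1+\lambda_jq_j},\qquad x_j=\tau\zeta_j+(1-\tau q_j)w_j.
\end{align*}
Put $\delta_j\equiv\abs{\theta_j}+n^{-1/2}$, so that $\sum_j\delta_j^2\lesssim1$. The first identity gives $\norm{w_j}_{L^4}\lesssim\delta_j$. By (\ref{eqn:loo}) and (\ref{eqn:q}), it follows that
\begin{align*}
\norm{v-v^{(j)}}_{L^2}\lesssim\delta_j,\qquad\norm{x_j-\tau\zeta_j}_{L^2}\lesssim\delta_j/\sqrt n.
\end{align*}
Moreover $\E\zeta_j=0$ and $\norm{\zeta_j}_{L^2}=\norm{v^{(j)}}_{L^2}/\sqrt n$. Thus
\begin{align}\label{eqn:xj}
\abs{\E x_j}+\big|\norm{x_j}_{L^2}-s/\sqrt n\big|\lesssim\delta_j/\sqrt n.
\end{align}

\smallskip\noindent(\textbf{Step 3}). We show that $s=\gamma+\bigo(n^{-1/2})$. The inner product of (\ref{eqn:kkt}) with $v$ is
\begin{align}\label{eqn:energy}
\eta\norm{v}^2+\iprod uw=\iprod vb.
\end{align}
By (\ref{def:x}), $u_j=(x_j+\theta_j)/(\lambda_j+\tau)$ and $w_j=(\lambda_jx_j-\tau\theta_j)/(\lambda_j+\tau)$. By (\ref{eqn:xj}), both $\sum_j\abs{\E x_j^2-s^2/n}$ and $\sum_j\abs{\theta_j\E x_j}$ are $\bigo(n^{-1/2})$. Hence
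\begin{align*}
\E\iprod uw=\frac{s^2}{n}\sum_{j=1}^n\frac{\lambda_j}{(\lambda_j+\tau)^2}-\tau\norm{(\Sigma+\tau I)^{-1}\theta}^2+\bigo(n^{-1/2}).
\end{align*}
Also $\norm{b}^2=\phi\sigma_\xi^2$, so $\E\iprod vb=t\sigma_\xi^2$. Take expectations in (\ref{eqn:energy}) and multiply by $\tau^2$ to get
\begin{align*}
s^2\,\Psi_\eta'(1/\tau)=\tau\sigma_\xi^2+\tau^3\norm{(\Sigma+\tau I)^{-1}\theta}^2+\bigo(n^{-1/2}).
\end{align*}
Comparison with (\ref{eqn:gamma}) gives $s=\gamma+\bigo(n^{-1/2})$. The claims on $x$ now follow from (\ref{eqn:xj}). Finally,
\begin{align*}
\E\norm{v-\E v}^2=\frac{s^2}{\tau^2}-\frac{t^2\sigma_\xi^2}{\phi}=\phi\beta^2+\bigo(n^{-1/2}),
\end{align*}
and $\beta\gtrsim1$.
\end{proof}

\subsection{From moments to distributions}

\begin{proposition}\label{prop:mean}
For every $1$-Lipschitz $\sff:\R^N\to\R$,
\begin{align*}
\abs{\E\sff(z)-\E\sff(z_\ast)}\lesssim n^{-1/3}+\Delta_\xi.
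\end{align*}
\end{proposition}

\begin{proof}
Moving $\xi$ to a nearest point of the sphere $\{\norm{\xi}^2=m\sigma_\xi^2\}$ changes $b$ by $\bigo(\Delta_\xi)$. It therefore changes $z$ and $z_\ast$ by $\bigo(\Delta_\xi)$ in $L^1$. So assume $\Delta_\xi=0$, and set
\begin{align*}
p\equiv(x,\ v-\E v),\qquad p_\ast\equiv(\gamma g,\ -\beta h)/\sqrt n.
\end{align*}
The $C$-Lipschitz map
\begin{align*}
(p_1,p_2)\mapsto\big(\Sigma^{1/2}(\Sigma+\tau I)^{-1}(\theta+p_1)-\mu_0,\ p_2+b/(\phi\tau)\big)
\end{align*}
sends $p_\ast$ to $z_\ast$. By Lemma \ref{lem:moments}, it sends $p$ to within $\bigo(n^{-1/2})$ of $z$. It thus suffices to prove $\abs{\E\sff(p)-\E\sff(p_\ast)}\lesssim n^{-1/3}$ for all $1$-Lipschitz $\sff$.

\smallskip\noindent(\textbf{Step 1}: rounding). Let $k\equiv\lceil n^{1/3}\rceil$. Obtain $\Sigma'$ by rounding each $\lambda_j$ up to a multiple of $K/k$. Split the coordinates of $\R^N$ into at most $k+1$ blocks $J$: the sets of indices $j\le n$ on which $\Sigma'$ takes a given value, and one block formed by the last $m$ coordinates. Let $\mathbb G$ be the compact group of block-diagonal orthogonal matrices that fix the vector $(\theta,b)$. Let $\bar\sff$ be the average of $\sff(O\,\cdot)$ over Haar distributed $O\in\mathbb G$. Then $\bar\sff$ is $1$-Lipschitz and $\mathbb G$-invariant, and $\E\sff(p_\ast)=\E\bar\sff(p_\ast)$.

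Define $Q',v',x'$ as $Q,v,x$, with $\Sigma'$ in place of $\Sigma$ and with the same $\theta,b,\tau$. Put $p'\equiv(x',v'-\E v)$. Since $Q'\preceq Q$ and $Q-Q'=QA(\Sigma'-\Sigma)A^\top Q'$, we have $\norm{p-p'}\lesssim\Lambda^C/k$.

For $O=\diag(O_1,O_2)\in\mathbb G$, the matrix $O_1$ commutes with $\Sigma'$, and $O_2$ fixes $\E v$. So the substitution $A\mapsto O_2AO_1^\top$ turns $p'$ into $Op'$. It preserves the law of $A$, whence $\E\sff(p')=\E\bar\sff(p')$ and
\begin{align}\label{eqn:rounding}
\abs{\E\sff(p)-\E\bar\sff(p)}\le2\,\E\norm{p-p'}\lesssim1/k.
\end{align}

\smallskip\noindent(\textbf{Step 2}: invariant functions). Let $\Pi$ be the orthogonal projection onto the span of the restrictions of $(\theta,b)$ to the blocks. Its rank is at most $k+1$. For $a\in\R^N$, let $\nu(a)\equiv(\norm{a_J})_J$ be the vector of block norms.

If $a,a'\in\ker\Pi$, some element of $\mathbb G$ makes each block of $a$ point in the direction of the same block of $a'$. Hence $\abs{\bar\sff(a)-\bar\sff(a')}\le\norm{\nu(a)-\nu(a')}$. Both $\bar\sff$ and $\nu$ are $1$-Lipschitz, so applying this to $p-\Pi p$ and $p_\ast-\Pi p_\ast$ gives
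\begin{align}\label{eqn:orbit}
\abs{\bar\sff(p)-\bar\sff(p_\ast)}\le2\norm{\Pi p}+2\norm{\Pi p_\ast}+\norm{\nu(p)-\nu(p_\ast)}.
\end{align}

Both $p$ and $p_\ast$ have means of norm $\bigo(n^{-1/2})$, and all their $1$-Lipschitz functions have variance $\bigo(1/n)$. For $p$ this is Lemma \ref{lem:moments} and (\ref{eqn:poincare}). Summing over an orthonormal basis of the range of $\Pi$,
\begin{align*}
\E\norm{\Pi p}^2+\E\norm{\Pi p_\ast}^2\lesssim k/n.
\end{align*}
Any random variable $U\ge0$ satisfies $\E(U-\norm{U}_{L^2})^2\le2\var U$. So $\nu(p)$ is within $\bigo(\sqrt{k/n})$, in $L^2$, of the deterministic vector $(\norm{p_J}_{L^2})_J$. The same holds for $p_\ast$. By Lemma \ref{lem:moments} and the triangle inequality within each block, the two deterministic vectors are $\bigo(n^{-1/2})$ apart.

The right side of (\ref{eqn:orbit}) therefore has expectation $\bigo(\sqrt{k/n})$. Together with (\ref{eqn:rounding}), this gives
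\begin{align*}
\abs{\E\sff(p)-\E\sff(p_\ast)}\lesssim1/k+\sqrt{k/n}\lesssim n^{-1/3}.&\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:tail}
For every $1$-Lipschitz $\sff:\R^N\to\R$ and every $\epsilon$ with $C(n^{-1/3}+\Delta_\xi)\le\epsilon\le1$,
\begin{align*}
\Prob\big(\abs{\sff(z)-\E\sff(z_\ast)}\ge\epsilon\big)\le Ce^{-n\epsilon^2/C}.
\end{align*}
\end{proposition}

\begin{proof}
By (\ref{eqn:resolvent}) and (\ref{eqn:on_Omega}), the restriction of $G\mapsto\sff(z)$ to $\Omega$ is $Cn^{-1/2}$-Lipschitz in Frobenius norm. Extend it to a function $F$ on $\R^{m\times n}$ with the same Lipschitz constant. By (T1) and Lemma \ref{lem:event},
\begin{align*}
\Prob\big(\abs{\sff(z)-\E F}\ge t\big)\le2e^{-nt^2/C}+Ce^{-n/C},\qquad t>0.
\end{align*}
This and (\ref{eqn:poincare}) show that, with positive probability, $\sff(z)$ is within $Cn^{-1/2}$ of both $\E F$ and $\E\sff(z)$. So $\abs{\E F-\E\sff(z)}\lesssim n^{-1/2}$. Take $t=\epsilon/2$ and apply Proposition \ref{prop:mean}.
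\end{proof}

\subsection{Proof of Theorem \ref{thm:gaussian}}\label{subsec:gaussian_end}
We may assume $\epsilon\ge Cn^{-1/3}$ for a large $C$, since otherwise the bounds are trivial. Recall that $\sff(\hat\mu_\eta,\hat r_\eta)$ is a $K$-Lipschitz function of $z$. By Lemma \ref{lem:net} and Proposition \ref{prop:tail}, the probability in (2) is at most $C\epsilon^{-1}e^{-n\epsilon^2/C}$. Since $\epsilon^{-1}\le n\epsilon^2$, the factor $\epsilon^{-1}$ is absorbed by enlarging $C$. This proves (2).

For (1), take $\sff(\mu,r)=\sfg(\mu)$ and integrate over $\xi$. Bernstein's inequality bounds the probability of the excluded event $\{\Delta_\xi>\epsilon/C\}$ by $2e^{-n\epsilon^2/C'}$, with $C'=C'(K)$. \qed

\section{Universality: Proof of Theorem \ref{thm:universality}}\label{sec:universality}

We now work under the assumptions of Theorem \ref{thm:universality}. As before, fix $\mu_0\in B_n(1)$, a vector $\xi$ with $\Delta_\xi\le1$, and $\eta\in\Xi_K$ with $\eta\ge1/n$. Probabilities are conditional on $\xi$ until the last step. Put
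\begin{align*}
S\equiv\diag(\Sigma^{1/2},I_m),\qquad y\equiv Sz=(w,v),\qquad y_\ast\equiv Sz_\ast,\qquad R\equiv SH^{-1}S.
\end{align*}
We write $y_Z$ when we need to display the design. Define the weights
\begin{align*}
\omega_1\equiv n^{1/4},\qquad\omega_k\equiv n^{(k-1)/2}\quad(k\ge2).
\end{align*}
They satisfy $\omega_k\omega_l\le\omega_{k+l}$.

\subsection{A comparison inequality}

\begin{proposition}\label{prop:comparison}
Let $\kappa\in[n^{-1/4},1]$ and $L>0$. Suppose $f\in C^4(\R^N)$ is supported in $\{\norm{y}_4\le2\kappa\}$ and satisfies $\norm{D^kf}_F\le L\omega_k$ everywhere, for $1\le k\le4$. Then
\begin{align*}
\abs{\E f(y_Z)-\E f(y_G)}\lesssim L\sqrt n\,\kappa^3\log^4n.
\end{align*}
\end{proposition}

\begin{proof}
(\textbf{Step 1}: derivatives). Fix a design matrix and an entry $(i,j)$. Adding $s$ to this entry adds $sn^{-1/2}SWS$ to $H$, where $W\equiv e_{n+i}e_j^\top-e_je_{n+i}^\top$. Let $y(s),R(s)$ be the new values of $y,R$, and put $\varphi_{ij}(s)\equiv f(y(s))$. The resolvent identity gives
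\begin{align}\label{eqn:perturb}
R(s)=R-\frac{s}{\sqrt n}R(s)WR,\qquad y(s)=y-\frac{s}{\sqrt n}R(s)Wy.
\end{align}
Hence $y^{(l)}(0)=l!\,(-n^{-1/2}RW)^ly$. In other words, for $1\le l\le4$,
\begin{align*}
y^{(l)}(0)=n^{-l/2}Rc_l,\qquad\norm{c_l}\lesssim\norm{R}_\op^{l-1}\rho_{ij},\qquad\rho_{ij}\equiv\norm{Wy}=(w_j^2+v_i^2)^{1/2},
\end{align*}
where $c_l$ is supported on the two coordinates $\{j,n+i\}$. By the chain rule, $\varphi_{ij}^{(l)}(0)$ is a sum of $\bigo(1)$ terms
\begin{align}\label{eqn:chain}
n^{-l/2}D^kf(y)[Rc_{l_1},\dots,Rc_{l_k}],\qquad l_1+\dots+l_k=l,\quad l_1,\dots,l_k\ge1.
\end{align}
The same formula holds at any $s$, with $y(s),R(s)$ in place of $y,R$. Since $\eta\ge1/n$, (\ref{eqn:H_bound}) gives $\norm{R}_\op+\norm{y}\lesssim n$ for every design matrix. So we always have the crude bound
\begin{align}\label{eqn:crude}
\sup_{s\in\R}\abs{\varphi_{ij}^{(l)}(s)}\le Ln^C,\qquad1\le l\le4.
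\end{align}

\smallskip\noindent(\textbf{Step 2}: two deterministic bounds). We claim that for every design matrix in $\Omega$,
\begin{align}\label{eqn:claim}
\sum_{i,j}\abs{\varphi_{ij}'''(0)}+\sum_{i,j}\sup_{\abs s\le\log n}\abs{\varphi_{ij}^{(4)}(s)}\lesssim L\sqrt n\,\kappa^3.
\end{align}
On $\Omega$ we have $\norm{R}_\op\lesssim1$. For $\abs s\le\log n$, (\ref{eqn:perturb}) then yields $\norm{R(s)}_\op\lesssim1$ and $\norm{y(s)-y}\le\rho_{ij}/4$. As $\rho_{ij}\le2\norm{y}_4$, it follows that
\begin{align*}
\norm{Wy(s)}\le2\rho_{ij},\qquad\norm{y(s)}_4\ge\norm{y}_4/2.
\end{align*}
If $\norm{y}_4>4\kappa$, every term in (\ref{eqn:claim}) therefore vanishes. So assume $\norm{y}_4\le4\kappa$. Then $\norm{y}_6\le4\kappa$, and $\norm{y}_k^k\lesssim n^{1-k/4}\kappa^k$ for $1\le k\le4$. Note also that $\sum_{i,j}\rho_{ij}^k\lesssim n\norm{y}_k^k$ for each fixed $k$.

By (\ref{eqn:chain}), the second sum in (\ref{eqn:claim}) is at most a constant times
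\begin{align*}
\frac{L}{n^2}\sum_{k=1}^4\omega_k\sum_{i,j}\rho_{ij}^k\lesssim L\big(\kappa+\kappa^2+n^{1/4}\kappa^3+n^{1/2}\kappa^4\big).
\end{align*}

For the first sum, consider the tensor $T_k\equiv D^kf(y)[R\,\cdot,\dots,R\,\cdot]$. It does not depend on $(i,j)$, and $\norm{T_k}_F\le\norm{R}_\op^k\norm{D^kf(y)}_F\lesssim L\omega_k$. Let $T_k^{ij}$ be its restriction to the entries whose indices all lie in $\{j,n+i\}$. Each entry of $T_k$ occurs in at most $N$ of these restrictions, so $\sum_{i,j}\norm{T_k^{ij}}_F^2\le N\norm{T_k}_F^2$. By (\ref{eqn:chain}) and Cauchy--Schwarz,
\begin{align*}
\sum_{i,j}\abs{\varphi_{ij}'''(0)}&\lesssim n^{-3/2}\sum_{k=1}^3\sum_{i,j}\rho_{ij}^k\norm{T_k^{ij}}_F\\
&\lesssim Ln^{-1/2}\sum_{k=1}^3\omega_k\norm{y}_{2k}^k\lesssim L\big(\kappa+\kappa^2+n^{1/2}\kappa^3\big).
\end{align*}
Since $n^{-1/4}\le\kappa\le1$, both bounds are $\bigo(L\sqrt n\,\kappa^3)$. This proves (\ref{eqn:claim}).

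\smallskip\noindent(\textbf{Step 3}: interpolation). For $t\in[0,1]$, let $Z^t$ have independent entries, with $Z^t_{ij}$ drawn from the mixture $t\,\mathrm{Law}(Z_{ij})+(1-t)\,\mathcal N(0,1)$. Then $Z^t$ satisfies Assumption \ref{assump:design}. Take $Z,G,Z^t$ independent, and define $\varphi_{ij}$ at the matrix $Z^t$. An expectation is multilinear in the laws of the entries, so
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\E f(y_{Z^t})=\sum_{i,j}\E\big[\varphi_{ij}(Z_{ij}-Z^t_{ij})-\varphi_{ij}(G_{ij}-Z^t_{ij})\big].
\end{align*}
Given $Z^t$, the two arguments of $\varphi_{ij}$ have the same first and second moments. Their third moments differ by $\E Z_{ij}^3=\bigo(1)$. With $U_{ij}\equiv\abs{Z_{ij}}+\abs{G_{ij}}+\abs{Z^t_{ij}}$, Taylor expansion at $0$ gives
\begin{align*}
\Big|\frac{\mathrm d}{\mathrm dt}\E f(y_{Z^t})\Big|\lesssim\E\sum_{i,j}\Big(\abs{\varphi_{ij}'''(0)}+U_{ij}^4\sup_{\abs s\le U_{ij}}\abs{\varphi_{ij}^{(4)}(s)}\Big).
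\end{align*}
On the event that $Z^t\in\Omega$ and $\max_{i,j}U_{ij}\le\log n$, the sum is $\bigo(L\sqrt n\,\kappa^3\log^4n)$ by (\ref{eqn:claim}). The complement has probability at most $Ce^{-\log^2n/C}$. By (\ref{eqn:crude}) and Cauchy--Schwarz, it contributes $\bigo(L/n)$. Integrate over $t\in[0,1]$.
\end{proof}

\subsection{The test function}

\begin{lemma}\label{lem:test}
Let $\sff:\R^N\to\R$ be $1$-Lipschitz, $\epsilon\in(0,1]$ and $\kappa\in[n^{-1/4},1]$. There is a function $f$ satisfying the hypotheses of Proposition \ref{prop:comparison} with $L=C\epsilon^{-4}$, such that
\begin{align*}
\mathbf 1\big\{\abs{\sff(y)}\le\epsilon,\ \norm{y}_4\le\kappa\big\}\le f(y)\le\mathbf 1\big\{\abs{\sff(y)}<5\epsilon\big\},\qquad y\in\R^N.
\end{align*}
\end{lemma}

\begin{proof}
Let $\delta\equiv\epsilon/\sqrt N$ and $g'\sim\mathcal N(0,I_N)$. The function $\psi(y)\equiv\E\abs{\sff(y+\delta g')}$ is smooth, nonnegative, and within $\epsilon$ of $\abs{\sff}$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,3]$ and $0$ on $[4,\infty)$. Set
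\begin{align*}
f(y)\equiv\chi\big(\kappa^{-4}\norm{y}_4^4+\epsilon^{-1}\psi(y)\big).
\end{align*}
The two inequalities and the support condition are immediate. It remains to bound the derivatives on $\{\norm{y}_4\le2\kappa\}$.

The derivative tensors of $\norm{y}_4^4$ are diagonal. For $k=1,2,3,4$ their Frobenius norms are
\begin{align*}
4\norm{y}_6^3\lesssim\kappa^3,\qquad12\norm{y}_4^2\lesssim\kappa^2,\qquad24\norm{y}\lesssim n^{1/4}\kappa,\qquad24\sqrt N.
\end{align*}
Since $\kappa\ge n^{-1/4}$, this gives $\norm{D^k(\kappa^{-4}\norm{y}_4^4)}_F\lesssim\omega_k$.

For $\psi$, let $\psi_0\equiv\abs{\sff}$, and let $\mathrm{He}_\alpha$ be the Hermite polynomial of multi-index $\alpha$. Gaussian integration by parts gives
\begin{align*}
\partial^\alpha\partial_a\psi(y)=\delta^{-\abs\alpha}\,\E\big[\partial_a\psi_0(y+\delta g')\,\mathrm{He}_\alpha(g')\big],\qquad1\le a\le N.
\end{align*}
The functions $\mathrm{He}_\alpha/\sqrt{\alpha!}$ are orthonormal. By Bessel's inequality, for $l\ge0$,
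\begin{align*}
\norm{D^{l+1}\psi(y)}_F^2=\sum_{a=1}^N\sum_{\abs\alpha=l}\frac{l!}{\alpha!}\big(\partial^\alpha\partial_a\psi(y)\big)^2\le l!\,\delta^{-2l}\,\E\norm{\nabla\psi_0(y+\delta g')}^2\le l!\,\delta^{-2l}.
\end{align*}
Hence $\norm{D^k(\epsilon^{-1}\psi)}_F\lesssim\epsilon^{-k}\omega_k$ for $1\le k\le4$.

The Frobenius norm is multiplicative over tensor products, and $\omega_k\omega_l\le\omega_{k+l}$. So the chain rule gives $\norm{D^kf}_F\lesssim\epsilon^{-k}\omega_k$ for $1\le k\le4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universality}}

(\textbf{Step 1}: the sets $\mathcal U_\vartheta$ and $\mathcal E_\vartheta$). We have $\Sigma^{1/2}(\E\mu_{\eta,\ast}-\mu_0)=-M_\eta\mu_0$, where $M_\eta\equiv\tau(\Sigma+\tau I)^{-1}\Sigma^{1/2}$ does not depend on $\mu_0$. By Proposition \ref{prop:fpe}, $M_\eta$ is bounded and $C$-Lipschitz in $\eta$, in operator norm. Apply (T3) to each row of $M_\eta$, for $\eta$ in a $1/n$-net of $\Xi_K$. The complement of $\mathcal U_\vartheta$ then has relative volume at most $Cn^2e^{-n^{2\vartheta}/C}$. The same bound holds for $\Prob(\xi\notin\mathcal E_\vartheta)$, by sub-gaussian tails and Bernstein's inequality. Enlarging $C$ absorbs the factor $n^2$ and proves (\ref{eqn:volume}).

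\smallskip\noindent(\textbf{Step 2}: fixed $\eta$). Let $\mu_0\in\mathcal U_\vartheta$, $\xi\in\mathcal E_\vartheta$, and $\eta\in\Xi_K$ with $\eta\ge1/n$. We claim that for every $1$-Lipschitz $\sff:\R^N\to\R$ and $\epsilon\in(0,1]$,
\begin{align}\label{eqn:pointwise}
\Prob^\xi\big(\abs{\sff(y_Z)-\E^\xi\sff(y_\ast)}\ge5\epsilon\big)\lesssim\epsilon^{-4}n^{-1/4+2\vartheta}.
\end{align}
We may assume that $\E^\xi\sff(y_\ast)=0$ and, as the claim is otherwise trivial, that $\epsilon\ge n^{-1/16}$.

The mean of $y_\ast$ is $(-M_\eta\mu_0,\ b/(\phi\tau))$. Its $\ell_2$ norm is $\bigo(1)$, and its $\ell_\infty$ norm is $\bigo(n^{-1/2+\vartheta})$ by the definitions of $\mathcal U_\vartheta$ and $\mathcal E_\vartheta$. Each coordinate of $y_\ast$ is Gaussian with variance $\bigo(1/n)$. Using $\norm{\cdot}_4^2\le\norm{\cdot}_\infty\norm{\cdot}$ for the mean, we obtain
\begin{align*}
\E^\xi\norm{y_\ast}_4\lesssim n^{-1/4+\vartheta/2}.
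\end{align*}
Both $\norm{Sz}_4$ and $\sff(Sz)$ are $\sqrt K$-Lipschitz in $z$, and $\Delta_\xi\lesssim n^{-3/8}$. So Proposition \ref{prop:tail} applies to both functions at deviation level $n^{-1/4}$. With $\kappa\equiv C_2n^{-1/4+\vartheta/2}$ for a large constant $C_2$, it gives
\begin{align*}
\Prob^\xi\big(\abs{\sff(y_G)}\le\epsilon,\ \norm{y_G}_4\le\kappa\big)\ge1-Ce^{-\sqrt n/C}.
\end{align*}
Take $f$ from Lemma \ref{lem:test}. By Proposition \ref{prop:comparison},
\begin{align*}
\Prob^\xi\big(\abs{\sff(y_Z)}\ge5\epsilon\big)&\le1-\E^\xi f(y_Z)\\
&\le1-\E^\xi f(y_G)+C\epsilon^{-4}\sqrt n\,\kappa^3\log^4n\\
&\lesssim e^{-\sqrt n/C}+\epsilon^{-4}n^{-1/4+3\vartheta/2}\log^4n.
\end{align*}
This proves (\ref{eqn:pointwise}).

\smallskip\noindent(\textbf{Step 3}: conclusion). Since $\norm{\Sigma^{-1}}_\op\le K$, one and the same $K$-Lipschitz map sends $y$ to $(\hat\mu_\eta,\hat r_\eta)$ and $y_\ast$ to $(\mu_{\eta,\ast},r_{\eta,\ast})$. For $\epsilon\ge n^{-1/2}$, part (2) now follows from (\ref{eqn:pointwise}) and Lemma \ref{lem:net}. For smaller $\epsilon$ it is trivial. For part (1), take $\sff(\mu,r)=\sfg(\mu)$, integrate over $\xi\in\mathcal E_\vartheta$, and use (\ref{eqn:volume}). \qed

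\end{document}
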